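\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\In}{{\rm In}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\bd}{{\bf d}}

\title{\Large\bf Currents and odd reflections of deformed $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the commutant of a system of deformed screening currents, bosonic and fermionic, attached to an arbitrary weighted quiver.
We show that each non-resonant finite-dimensional graded module over a Jacobian algebra of the quiver gives a current in the commutant, by an explicit formula.
We also show that the whole commutant is invariant under odd reflections.
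It follows that every basic classical Lie superalgebra with isotropic roots, including $G(3)$ and $F(4)$, has a deformed $W$-superalgebra which contains an infinite family of currents and is independent of the Dynkin diagram.
\end{abstract}

\section{Introduction}

Deformed $W$-algebras act on the spaces of states of solvable face models.
For $sl_N$ their generating currents \cite{AKOS,FF} are obtained by fusing vertex operators of an elliptic algebra \cite{KK}.
Kojima \cite{K1} computed the commutation relations of vertex operators for $U_q(\widehat{sl}(M|N))$ as a step toward the same construction for superalgebras.
The algebra itself can be defined directly, as the commutant of a system of screening currents \cite{FF,FR,DF}.
For a superalgebra this definition raises two questions.
Does the commutant contain nonconstant currents?
Is it independent of the choice of Dynkin diagram?

Both questions have been approached through explicit formulae.
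Currents are known for $sl(M|N)$ and the orthosymplectic series \cite{DF,BFM,K2,FJMV}, and for $D(2,1;\alpha)$ \cite{FJM}.
The method of \cite{FJM} applies to general fermionic systems, but only to currents without derivative terms.
For simple Lie algebras see \cite{FR,A}.
Concerning the second question, the quadratic relations of a particular family of currents for $sl(M|N)$ are the same for all diagrams \cite{K2}.
Bershtein, Bourgine and Fursman \cite{BBF} describe deformed $W$-algebras by chiral analogues of cluster seeds and apply this to subregular $W$-algebras.

In this paper we treat both questions for an arbitrary weighted quiver.
Theorem \ref{T1} attaches a current to a module over a Jacobian algebra. The current is a finite sum, and derivative terms are allowed.
Theorem \ref{T2} shows that mutation at a fermionic vertex preserves the entire commutant and its operator products.
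Theorem \ref{T3} answers both questions for all basic classical Lie superalgebras with isotropic roots.
We know of no earlier construction of currents for $G(3)$ and $F(4)$.

Several of the ideas come from other work.
Integrals over moduli of quiver representations were used by Nekrasov \cite{N} to define $qq$-characters, and were related to screening charges in \cite{KP,KN}.
Our integrand is modelled on the virtual class of \cite{NO}, our sum over quotient modules on the cluster characters of \cite{DWZ}, and the proof of Theorem \ref{T1} uses Hecke correspondences \cite{Na}.
Theorem \ref{T2} is an analogue of the mutation invariance of upper bounds of cluster algebras \cite{BFZ}.
Its proof starts from the $\xi$-$\eta$ system in the bosonization used in \cite{K1}, where the currents contain one fermion and a difference derivative of the other.

The plan of the paper is the following.
Section \ref{S2} defines the algebras.
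Section \ref{S3} states the main theorems, and Section \ref{S4} proves them.
Section \ref{S5} lists what remains open.
Appendix \ref{AA} contains the computations that depend on the type of the superalgebra.

\section{Preliminaries}
\label{S2}

This section defines the commutant algebraically and explains its meaning in terms of free bosons.
Spectral parameters are written additively.
We fix a finitely generated subgroup $\Gamma\subset{\bf C}$ with $\Gamma\cap2\pi\sqrt{-1}\,{\bf Z}=0$ and a nonzero element $\kappa\in\Gamma$.
We set
\[
[u]=e^{u/2}-e^{-u/2}.
\]

\subsection{Weighted quivers and screening currents}

A {\it weighted quiver} ${\cal Q}$ is a finite quiver with vertex set $I$, a weight $w_e\in\Gamma$ for each arrow $e$, and a constant $\tau_j\in{\bf C}^\times$ for each $j\in I$.
Loops and $2$-cycles are allowed.
The weight of a path is the sum of the weights of its arrows.
A vertex without loops is called {\it odd}.
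We set
\[
{\bf H}={\bf C}[\,Q_j(c)^{\pm1},\ Q_j^{(n)}(c)\mid j\in I,\ c\in\Gamma,\ n\geq1\,].
\]
Near $x=c$ the symbol $Q_j(x)$ means the Taylor series with derivatives $Q_j^{(n)}(c)$.
We define
\begin{equation}
A_j(y)=\tau_j\,\frac{Q_j(y+\kappa)}{Q_j(y)}\,
\frac{\prod_{e:j\to l}Q_l(y+w_e)}{\prod_{e:l\to j}Q_l(y+\kappa-w_e)}.
\label{A}
\end{equation}
Two distinct opposite arrows of total weight $\kappa$ cancel in (\ref{A}), so such a pair may be deleted from ${\cal Q}$.

A {\it screening current} at $j$ is a family $S_j(y)$ of power series, one at each point of $\Gamma$, such that
\begin{equation}
S_j(y+\kappa)=A_j(y)S_j(y).
\label{S}
\end{equation}
For $F\in{\bf H}$ let $F^{j,y}$ be the result of the substitution $Q_j(x)\mapsto[y-x]Q_j(x)$.
It is meromorphic in $y$ and has finitely many poles in $\Gamma$.

\begin{dfn}
An element $F\in{\bf H}$ is screened at $j$ if every screening current at $j$ satisfies
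\begin{equation}
\sum_{c\in\Gamma}\Res_{y=c}F^{j,y}S_j(y)\,dy=0.
\label{scr}
\end{equation}
We denote by ${\bf W}({\cal Q})$ the space of elements screened at all vertices, and call its elements currents.
\end{dfn}

A screening current can be prescribed freely at one point of each coset of ${\bf Z}\kappa$.
Hence $F$ is screened at $j$ if and only if
\begin{equation}
\Sigma_j(F)=\sum_{n=0}^{m}F^{j,y+n\kappa}\prod_{i=0}^{n-1}A_j(y+i\kappa)
\label{Sigma}
\end{equation}
has no pole at $y=c$ whenever $\{c,c+\kappa,\cdots,c+m\kappa\}$ contains all poles of $F^{j,y}$ in $c+{\bf Z}\kappa$.

\subsection{Bosonization}
\label{S22}

We call ${\cal Q}$ {\it balanced} if it has as many arrows $j\to l$ as arrows $l\to j$, for all $j,l$.
An element of ${\bf H}$ is {\it neutral} if it has degree zero in each function $Q_j$.
For balanced ${\cal Q}$, the {\it deformed $W$-algebra} is the neutral part ${\bf W}^0({\cal Q})$ of ${\bf W}({\cal Q})$.

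Write $A_j(y)=\tau_j\prod_{l,c}Q_l(y+c)^{E_{jl}(c)}$, so that $E_{jl}(c)=-E_{lj}(\kappa-c)$.
When we speak of operators, we assume that the matrices $E[n]=\sum_cE(c)e^{-nc}$ $(n\neq0)$ are invertible.
Introduce oscillators by
\[
[\varphi_{k,n},\varphi_{l,m}]=\delta_{n+m,0}\,\frac{1-e^{-n\kappa}}{n}\,(E[n]^{-1})_{kl}.
\]
For neutral $F$, let $F(u)$ be the normally ordered operator obtained by substituting
\[
Q_l(x)\mapsto\exp\Big(\lambda_l(x+u)+\sum_{n\neq0}\varphi_{l,n}e^{-n(x+u)}\Big),
\]
where $\lambda=(\lambda_l)$ labels the Fock space.
Within neutral expressions, the contraction of $A_j(y)$ with $Q_l(x)$, in either order, is
\begin{equation}
\left(\frac{[y+\kappa-x]}{[y-x]}\right)^{\delta_{jl}}.
\label{contr}
\end{equation}

Let $S_j(y)$ be a normally ordered exponential which raises $\lambda_j$ by one and solves (\ref{S}), with $\lambda$ taken midway between its initial and final values.
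By Wick's theorem, $F(0)S_j(y)$ and $S_j(y)F(0)$ are the two expansions of $:F^{j,y}S_j(y):$.
Thus (\ref{scr}) says that their commutator is a total $\kappa$-difference in $y$.
This is the usual screening condition \cite{FF,DF,K2}.

\subsection{Basic classical Lie superalgebras}
\label{S23}

Let $\mathfrak g$ be a basic classical Lie superalgebra with an isotropic root.
Its distinguished Dynkin diagram \cite{Kac} is a tree with one isotropic vertex $0$.
The other vertices are even. We divide them into a left part and a right part.
\[
\begin{array}{l|c|c|l}
\mathfrak g&\mbox{left}&\mbox{right}&\mbox{neighbours of $0$ on the right}\\ \hline
sl(M|N)&A_{M-1}&A_{N-1}&\mbox{first vertex}\\
osp(2m+1|2n),\ m\geq1&A_{n-1}&B_m&\mbox{first vertex}\\
osp(2m|2n),\ m\geq2&A_{n-1}&D_m&\mbox{first vertex (both if $m=2$)}\\
osp(2|2m),\ m\geq2&&C_m&\mbox{first vertex}\\
D(2,1;\alpha)&&D_2&\mbox{both vertices}\\
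G(3)&&G_2&\mbox{short vertex}\\
F(4)&&B_3&\mbox{short vertex}
\end{array}
\]
For even $j$ and a neighbour $l$, set $I_{jl}=-2(\alpha_j,\alpha_l)/(\alpha_j,\alpha_j)$.

The quiver ${\cal Q}_{\mathfrak g}$ has a loop $\varepsilon_j$ of weight $\eta_j$ at each even vertex.
On the right part $\eta_j$ is proportional to $(\alpha_j,\alpha_j)$, and $I_{j0}\eta_j=\eta$ at the neighbours of $0$.
On the left part $\eta_j=\kappa-\eta$.
For $D(2,1;\alpha)$ the two loops have weights $\eta$ and $\eta'=\alpha\eta$ instead.
Each edge $\{j,l\}$, with $j$ even, gives arrows $x_{jl}:l\to j$ and $x_{lj}:j\to l$, both of weight $(\kappa-I_{jl}\eta_j)/2$.
We set $\tau_j=1$.
The parameters $\kappa,\eta,\eta'$ are generic, in particular linearly independent over ${\bf Q}$.

At $\kappa=0$ the matrix $\sum_cc\,E(c)$ is proportional to $((\alpha_j,\alpha_l))$.
For a simple Lie algebra, the rule given for the right part reproduces the fields $A_j$ and $S_j^-$ of \cite{FR}, with $t^2=e^\kappa$ and $q^{2r_j}=e^{\eta_j}$.

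There is a ${\bf Q}$-linear function with
\begin{equation}
0<\deg w_e<\deg\kappa\qquad\mbox{for all arrows $e$ of ${\cal Q}_{\mathfrak g}$}.
\label{deg}
\end{equation}
Indeed, take $\deg\kappa=1$ and $\deg\eta,\deg\eta'$ small and positive.
In particular $\det E[n]\neq0$ for generic parameters.

\section{Currents and odd reflections}
\label{S3}

This section contains the statements of the main theorems.

\subsection{Currents}

Let $\Omega$ be a finite linear combination of oriented cycles of weight $\kappa$.
The Jacobian algebra $J$ is the quotient of the path algebra by the cyclic derivatives of $\Omega$.
It is graded by $\Gamma$.
Paths are composed from right to left.

Let $U=\bigoplus_{j,c}U_{j,c}$ be a finite-dimensional graded $J$-module with a fixed finite homogeneous presentation.
Each generator $g$ has a vertex $j_g$ and a degree $d_g$.
Each relation $\rho=\sum_g\rho_g\,g$ has a vertex $j_\rho$ and a degree $d_\rho$.
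The zero relation, at any vertex and in any degree, is allowed.
We call $U$ {\it non-resonant} if
\begin{equation}
U_{j_\rho,\,d_\rho-\kappa}=0\qquad\mbox{for every relation $\rho$.}
\label{nonres}
\end{equation}

We add to ${\cal Q}$ a vertex $\infty$, arrows $u_g:\infty\to j_g$ of weight $d_g$, and arrows $v_\rho:j_\rho\to\infty$ of weight $\kappa-d_\rho$.
Let $X$ be the moduli space of representations $V$ of this quiver which have a fixed dimension vector, have $V_\infty={\bf C}$, and are generated by $V_\infty$.
It is a smooth variety with tautological bundles $V_j$ \cite{King}.

The torus $\Hom(\Gamma,{\bf C}^\times)$ acts on $X$ by rescaling arrows.
Its fixed points are the graded representations with $V_\infty$ in degree $0$.
Let $X_\bd$ be the part of the fixed locus with graded dimension $\bd=(\dim V_{j,c})$.
The tangent bundle of $X$ restricts to a graded vector bundle on $X_\bd$ of class
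\[
{\cal T}=\sum_{e:k\to l}\Hom(V_k\langle w_e\rangle,V_l)-\sum_{j\in I}\Hom(V_j,V_j).
\]
Here the sum includes the new arrows, and $\langle w\rangle$ raises degrees by $w$.
The part of degree $0$ is the tangent bundle of $X_\bd$.

Assume that no oriented cycle of ${\cal Q}$ has weight $0$, that (\ref{nonres}) holds, and that $\bd\leq\dim U$.
Then all $v_\rho$ vanish on $X_\bd$ for reasons of degree.
The pairs $(j,c)$ can be ordered so that each $V_{j,c}$ is an arbitrary quotient of a direct sum of earlier spaces.
Hence $X_\bd$ is empty or a tower of Grassmann bundles. In particular it is projective.

The {\it roots} of a graded bundle ${\cal E}=\bigoplus{\cal E}_c$ are the sums $c+\xi$, with $\xi$ a Chern root of ${\cal E}_c$.
Functions of roots are expanded in the nilpotent variables $\xi$.
We write $[{\cal E}]=\prod[x]$ and $[y-{\cal E}]=\prod[y-x]$, where $x$ runs over the roots.
With $e$ the Euler class, the ratio $e(X_\bd)/[{\cal T}]$ is defined by reading the factors of degree $0$ as $\xi/[\xi]$.
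We set
\begin{equation}
m_U=\frac{\prod_\rho Q_{j_\rho}(d_\rho)}{\prod_gQ_{j_g}(d_g)},\qquad
m(V)=m_U\prod_{j\in I}\ \prod_{x:\ {\rm root\ of}\ V_j}A_j(x)^{-1}.
\end{equation}
Let $\sgn(\bd)$ be the product of $(-1)^{\dim V_k\dim V_l}$ over all arrows $k\to l$ with $k\neq l$, the new arrows included.

\begin{thm}
\label{T1}
Suppose that no oriented cycle of ${\cal Q}$ has weight $0$ and no loop has weight $\kappa$.
For every non-resonant $U$, the finite sum
\begin{equation}
T_U=\sum_{\bd\leq\dim U}\sgn(\bd)\int_{X_\bd}\frac{e(X_\bd)}{[{\cal T}]}\,[-\kappa-{\cal T}]\,m(V)
\label{TU}
\end{equation}
belongs to ${\bf W}({\cal Q})$.
If ${\cal Q}$ is balanced and each vertex carries equally many generators and relations, then $T_U\in{\bf W}^0({\cal Q})$.
\end{thm}

The summand $\bd=0$ is $m_U$. We call it the {\it leading term}.
If $\det E[1]\neq0$, different summands have different multidegrees in the germs of the $Q_j$ at points of $\Gamma$, so the leading term is not cancelled.

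For example, for $sl(1|2)$ take one generator at the even vertex $1$ and the relation $\varepsilon_1$.
With the potential $\varepsilon_1x_{10}x_{01}$ and $w=(\kappa-\eta)/2$, formula (\ref{TU}) gives
\[
T_U=\frac{Q_1(\eta)}{Q_1(0)}\left(1+A_1(0)^{-1}+\frac{[\eta]}{[\kappa-\eta]}A_1(0)^{-1}A_0(w)^{-1}\right).
\]

\subsection{Odd reflections}

\begin{dfn}
Let $j$ be an odd vertex. The mutation $\tilde{\cal Q}$ of ${\cal Q}$ at $j$ is formed in three steps.
\begin{itemize}
\item For each pair $f:k\to j$, $e:j\to l$, add an arrow $k\to l$ of weight $w_e+w_f$. The case $k=l$ is included.
\item Reverse each $e:j\to l$ and give it the weight $-w_e$. Reverse each $f:k\to j$ and give it the weight $\kappa-w_f$.
\item Set $\tilde\tau_j=\tau_j^{-1}$ and $\tilde\tau_k=(-1)^{p(p'+1)}\tau_j^{\,p}\tau_k$ for $k\neq j$, where $p$ and $p'$ count the arrows $j\to k$ and $k\to j$ of ${\cal Q}$.
\end{itemize}
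\end{dfn}

\begin{thm}
\label{T2}
Suppose that no $2$-cycle through the odd vertex $j$ has weight in ${\bf Z}\kappa$.
Then there is an explicit linear isomorphism
\[
{\cal M}:{\bf W}({\cal Q})\longrightarrow{\bf W}(\tilde{\cal Q}).
\]
If ${\cal Q}$ is balanced, it restricts to an isomorphism ${\bf W}^0({\cal Q})\to{\bf W}^0(\tilde{\cal Q})$ which preserves operator products.
\end{thm}

No potential is needed in Theorem \ref{T2}.
Each $Q_l(c)$ is a current, because $Q_l(c)^{j,y}$ has no poles.
Its image under any sequence of such mutations is therefore a finite differential Laurent polynomial.
This is a chiral version of the Laurent phenomenon for cluster algebras.

\subsection{Lie superalgebras}

\begin{thm}
\label{T3}
Let $\mathfrak g$ be as in Section \ref{S23}.

{\rm(1)} Every sequence of odd reflections of the distinguished diagram is realized by mutations of ${\cal Q}_{\mathfrak g}$ to which Theorem \ref{T2} applies.
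The deformed $W$-algebras of all the resulting diagrams are isomorphic.

{\rm(2)} For $sl(M|N)$ and $osp(2|2m)$, the algebra ${\bf W}^0({\cal Q}_{\mathfrak g})$ contains currents with the leading terms
\[
Q_j(k\eta_j)/Q_j(0)\quad(j\ \mbox{even},\ k\geq1),\qquad Q_0(\delta)/Q_0(0),
\]
where $\delta\in\Gamma$ is arbitrary outside a finite set.

{\rm(3)} In the other cases it contains a current with the leading term $Q_0(k\delta)/Q_0(0)$ for every $k\geq1$, where
\[
\begin{array}{c|cccc}
\mathfrak g&osp&D(2,1;\alpha)&G(3)&F(4)\\ \hline
\delta&\kappa-\eta&2\kappa-\eta-\eta'&2\kappa-4\eta&2\kappa-3\eta
\end{array}
\]
\end{thm}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
\label{S4}

The proofs of the first two theorems are independent of each other.

\subsection{Proof of Theorem \ref{T1}}

The last assertion is clear, since the $A_j$ are neutral when ${\cal Q}$ is balanced.
We fix $j\in I$ and prove (\ref{scr}).
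Including the arrows $u_g$ and $v_\rho$, set
\[
\In=\bigoplus_{e:l\to j}V_l\langle w_e\rangle,\qquad
\Out=\bigoplus_{e:j\to l}V_l\langle-w_e\rangle,
\]
\[
G^h(y)=\frac{[y-\kappa-h-\Out]\,[y-V_j]}{[y-\In]\,[y-\kappa-h-V_j]}.
\]
From (\ref{A}) we get
\begin{equation}
m(V)^{j,y}=G^0(y)\,m(V).
\label{mG}
\end{equation}
The auxiliary parameter $h$ separates the poles of the two denominators.
We shall write both kinds of residues as integrals over one correspondence.

Let $X'$ be the moduli space in which $\dim V_j$ is larger by one. Its bundles carry a prime.
Let $P$ be the variety of pairs $(V',L)$, where $V'\in X'$ and $L\subset V'_j$ is a line killed by all arrows leaving $j$, loops included.
Put $V=V'/L$.
There are two descriptions of $P$.

(a) It is the zero locus of the section $L\to\Out'$ on the bundle of lines in $V'_j$.
This section is transverse, because it depends linearly and surjectively on the matrices of the arrows.

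(b) It is the bundle over $X$ of one-dimensional quotients $L$ of $K=\ker(\In\to V_j)$.
Indeed, all arrows of $V'$ factor through $V$, and $V'$ is generated by $V_\infty$ exactly when the resulting map $\In\to V'_j$ is onto.

Over any base, a map $V'\to V$ which is the identity on $V_\infty$ is unique.
So $P\to X\times X'$ is an immersion.
Let ${\cal N}$ be its normal bundle, and let $\Lambda$ be the sum of trivial lines of degrees $-w_e$, over the loops $e$ at $j$.
Computing the tangent bundle $TP$ from (a) and from (b) gives
\begin{equation}
{\cal N}={\cal T}+\Hom(L,\Out-V_j)+\Lambda
={\cal T}'-\Hom(\In'-V'_j,L)+\Lambda.
\label{N}
\end{equation}

Let $\bd\leq\dim U$, and let $\bd'$ be obtained from $\bd$ by adding one at $(j,c)$.
Let $P_{\bd,c}$ be the part of the fixed locus of $P$ which lies over $X_\bd$ and on which $L$ has degree $c$.
By (b) it is projective.
Denote the root of $L$ by $y$, and set
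\begin{align*}
\mu^h_\bd(\phi)&=\sgn(\bd)\int_{X_\bd}\frac{e(X_\bd)}{[{\cal T}]}\,[-\kappa-h-{\cal T}]\,\phi,\\
\nu^h_{\bd,c}(\phi)&=\sgn(\bd)\int_{P_{\bd,c}}\frac{e(P_{\bd,c})}{[TP]}\,[-\kappa-h-{\cal N}]\,\phi.
\end{align*}
Both are holomorphic at $h=0$, because ${\cal T}$ and ${\cal N}$ are vector bundles.
Set $C^h=[-\kappa-h-\Lambda]$. The assumption on loops gives $C^0\neq0$.

\begin{prop}
\label{P1}
For small $h\neq0$, and for any holomorphic function $\phi$ of the indicated roots, symmetric in those of each bundle,
\begin{equation}
\nu^h_{\bd,c}(\phi(V,y))=C^h\,\mu^h_\bd\Big(\Res_{y=c}G^h(y)\,\phi(V,y)\,dy\Big).
\label{add}
\end{equation}
If $\bd'\leq\dim U$, then also
\begin{equation}
\nu^h_{\bd,c}(\phi(V',y))=-C^h\,\mu^h_{\bd'}\Big(\Res_{y=c}G^h(y+\kappa+h)\,\phi(V',y)\,dy\Big),
\label{remove}
\end{equation}
where $G^h$ is formed with $V'$.
If $\bd'\not\leq\dim U$, then $\nu^0_{\bd,c}=0$.
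\end{prop}
{\it Proof of Proposition \ref{P1}.}
Integration along the bundle of one-dimensional quotients of $K_c$ sends $f(y)$ to $\Res_{y=c}f(y)\,dy/\prod(y-x)$, where $x$ runs over the roots of $K_c$.
After the factors $e/[\,\cdot\,]$ in $\mu$ and $\nu$ are included, description (b) therefore gives the push-forward
\[
f\longmapsto\Res_{y=c}\frac{f(y)\,dy}{[y-K]}=\Res_{y=c}\frac{[y-V_j]}{[y-\In]}\,f(y)\,dy.
\]
The first expression in (\ref{N}) gives
\[
[-\kappa-h-{\cal N}]=C^h\,[-\kappa-h-{\cal T}]\,\frac{[y-\kappa-h-\Out]}{[y-\kappa-h-V_j]}.
\]
These two formulae prove (\ref{add}).

In the same way, description (a) gives the push-forward to $X_{\bd'}$,
\[
f\longmapsto-\Res_{y=c}\frac{[\Out'-y]}{[V'_j-y]}\,f(y)\,dy,
\]
and the second expression in (\ref{N}) gives
\[
[-\kappa-h-{\cal N}]=C^h\,[-\kappa-h-{\cal T}']\,\frac{[V'_j-y-\kappa-h]}{[\In'-y-\kappa-h]}.
\]
The product of the last two fractions is $(-1)^{{\rm rk}\,\In'+{\rm rk}\,\Out'}G^h(y+\kappa+h)$.
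This sign equals $\sgn(\bd')/\sgn(\bd)$, and (\ref{remove}) follows.

For the last assertion, lift the $\rho_g$ to homogeneous elements of the path algebra and consider the function
\[
\widehat\Omega={\rm tr}\,\Omega+\sum_{\rho,g}v_\rho\,\rho_g\,u_g.
\]
It has weight $\kappa$.
On $P$ we have $\widehat\Omega(V')=\widehat\Omega(V)$.
Hence $d\widehat\Omega(V')-d\widehat\Omega(V)$ is a section of ${\cal N}^*$.
On $P_{\bd,c}$ it lies in the part of degree $0$ of ${\cal N}^*\langle-\kappa\rangle$, and the Euler class of that part divides $[-\kappa-{\cal N}]$.

Suppose that this section vanishes at a point of $P_{\bd,c}$.
Then $V'$ is a critical point of $\widehat\Omega$.
The maps $v_\rho$ vanish on $V'$, since they kill $L$ and vanish on $V$.
The critical equations therefore say that $V'$ satisfies the relations of $J$ and the relations $\rho$.
So $\bigoplus_{l\in I}V'_l$ is a graded quotient of $U$, and $\bd'\leq\dim U$.
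If $\bd'\not\leq\dim U$, the section has no zeros and the Euler class vanishes. {\bf Q.E.D.}

\medskip
We now prove (\ref{scr}). It suffices to take holomorphic germs for the $Q_l$ and for $S_j$.
Near $c\in\Gamma$, the poles of $G^h(y)$ are at $y=c$ and $y=c+h$.
By (\ref{mG}), the left side of (\ref{scr}) for $F=T_U$ is the limit as $h\to0$ of
\[
\sum_{\bd\leq\dim U}\ \sum_c\mu^h_\bd\Big(\big(\Res_{y=c}+\Res_{y=c+\kappa+h}\big)\,G^h(y)\,m(V)\,S_j(y)\,dy\Big).
\]
Apply (\ref{add}) to the first residue and (\ref{remove}) to the second, and let $h\to0$.
The terms with $\bd'\not\leq\dim U$ vanish. What remains is
\[
\frac1{C^0}\sum_{\bd,c:\ \bd'\leq\dim U}\nu^0_{\bd,c}\big(m(V)S_j(y)-m(V')S_j(y+\kappa)\big).
\]
Since $m(V')=m(V)A_j(y)^{-1}$, every term is zero by (\ref{S}).
This proves Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T2}}

Write $Q=Q_j$, and let ${\bf H}'\subset{\bf H}$ be the ring formed with the other $Q_l$.
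Let $\tilde{\bf H}$ be the ring of $\tilde{\cal Q}$, with the same $Q_l$ for $l\neq j$ and a new function $\tilde Q$ at $j$.
Set
\begin{equation}
a(x)=\tau_j^{-1}\prod_{f:l\to j}Q_l(x+\kappa-w_f),\qquad b(x)=\prod_{e:j\to l}Q_l(x+w_e).
\label{ab}
\end{equation}
The definition of mutation gives
\begin{equation}
A_j(y)=\frac{Q(y+\kappa)\,b(y)}{Q(y)\,a(y)},\qquad
\tilde A_j(y)=\frac{\tilde Q(y+\kappa)\,a(y)}{\tilde Q(y)\,b(y+\kappa)}.
\label{Aj}
\end{equation}
For $k\neq j$ it gives
\begin{align}
A_k(y)&=A_k'(y)\prod_{e:j\to k}\frac1{Q(y+\kappa-w_e)}\prod_{f:k\to j}Q(y+w_f),
\label{Ak}\\
\tilde A_k(y)&=(-1)^{pp'}A_k'(y)\prod_{e:j\to k}\frac{-\tilde Q(y-w_e)}{a(y-w_e)}\prod_{f:k\to j}\frac{b(y+w_f)}{\tilde Q(y+w_f)},
\label{Akt}
\end{align}
where $A_k'$ involves neither $Q$ nor $\tilde Q$.

We first make ${\bf H}$ into a fermionic Fock space. Define ${\bf H}'$-linear fields by
\[
\psi^*(x)F=Q(x)\,F\big|_{Q(\cdot)\mapsto[x-\cdot]Q(\cdot)},\qquad
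\psi(x)F=Q(x)^{-1}F\big|_{Q(\cdot)\mapsto[x-\cdot]^{-1}Q(\cdot)}.
\]
A {\it mode} of a field $\phi$ is an operator $\Res_{x=c}f(x)\phi(x)\,dx$, where $c\in\Gamma$ and $f$ is a Laurent series at $c$.
It is a creation mode if $f=(x-c)^{-n}$ with $n\geq1$, and an annihilation mode if $f$ is regular.
Annihilation modes kill $1$.

The products $\psi^*(x)\psi(z)$ and $\psi(z)\psi^*(x)$ differ only by the factors $1/[x-z]$ and $1/[z-x]$, expanded in opposite regions.
Hence $\{\psi^*(x),\psi(z)\}=\delta(x-z)$.
Similarly $\{\psi,\psi\}=\{\psi^*,\psi^*\}=0$.

The modes generate ${\bf H}$ from ${\bf H}'$.
Indeed, $\prod Q(x_i)/\prod Q(z_i)$ is a scalar meromorphic function times $\prod\psi^*(x_i)\prod\psi(z_i)\,1$, so each of its Taylor coefficients is a finite combination of products of modes applied to $1$.
Since the Fock module of a Clifford algebra is irreducible, the ordered monomials in creation modes, applied to $1$, form an ${\bf H}'$-basis of ${\bf H}$.
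We define $\tilde\psi,\tilde\psi^*$ on $\tilde{\bf H}$ in the same way.

We shall need to vary $a$ and $b$.
Let $s$ be a formal parameter, and let $a(x),b(x)$ be any families of power series at the points of $\Gamma$, with coefficients in ${\bf H}'[[s]]$.
We call $(a,b)$ {\it admissible} if, for each coset of ${\bf Z}\kappa$, at least one of $a$ and $b$ is invertible at every point of that coset.
Set
\begin{align*}
\gamma(x)&=\psi^*(x),&\beta(x)&=b(x)\psi(x)-a(x)\psi(x+\kappa),\\
\tilde\gamma(x)&=b(x)\tilde\psi(x)-a(x-\kappa)\tilde\psi(x-\kappa),&\tilde\beta(x)&=\tilde\psi^*(x).
\end{align*}
Let ${\bf B}\subset{\bf H}[[s]]$ be the closed ${\bf H}'[[s]]$-submodule generated from $1$ by the modes of $\beta$ and $\gamma$.
Define $\tilde{\bf B}\subset\tilde{\bf H}[[s]]$ likewise.
For the pair (\ref{ab}) we omit $s$.

\begin{prop}
\label{P2}
Let $(a,b)$ be admissible.

{\rm(1)} There is a unique isomorphism ${\cal M}:{\bf B}\to\tilde{\bf B}$ of ${\bf H}'[[s]]$-modules with ${\cal M}1=1$ which carries $\beta,\gamma$ to $\tilde\beta,\tilde\gamma$.

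{\rm(2)} ${\bf B}[s^{-1}]\cap{\bf H}[[s]]={\bf B}$, and the same holds for $\tilde{\bf B}$.

{\rm(3)} For the pair (\ref{ab}), ${\bf B}$ and $\tilde{\bf B}$ are the spaces of elements screened at $j$.
\end{prop}
{\it Proof of Proposition \ref{P2}.}
In both realizations the only nonzero anticommutator is
\[
\{\gamma(x),\beta(z)\}=b(z)\delta(x-z)-a(z)\delta(x-z-\kappa),
\]
and the annihilation modes kill $1$.
So ${\bf B}$ is topologically spanned by the ordered monomials in creation modes of $\beta$ and $\gamma$.
The action of any mode on them is given by the same formulae as in $\tilde{\bf B}$.
For (1) and (2) it remains to show that these monomials are linearly independent modulo $s$.

Filter ${\bf H}$ by the number of fermions.
The associated graded module is the exterior algebra on the Taylor coefficients of $\psi$ and $\psi^*$ at the points of $\Gamma$.
The creation modes of $\beta$ act on it by multiplication by the Taylor coefficients of
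\[
\nabla\psi(x)=b(x)\psi(x)-a(x)\psi(x+\kappa).
\]
These linear forms are independent.
Indeed, on a finite segment of a coset the equation $\nabla\psi=f$ can be solved recursively for any $f$, forward if $a$ is invertible and backward if $b$ is.
The same argument applies to $\tilde\gamma$.

For (3), formula (\ref{Aj}) shows that $S_j=Q\sigma$ is a screening current exactly when $\nabla\sigma=0$.
Thus $F$ is screened at $j$ if and only if it is killed by all the operators
\[
D_\sigma=\sum_c\Res_{y=c}\sigma(y)\psi^*(y)\,dy,\qquad\nabla\sigma=0,
\]
where $\sigma$ has coefficients in ${\bf H}'$.
These operators kill $1$ and anticommute with $\beta$ and $\gamma$, so they kill ${\bf B}$.

Choose a base point in each coset.
Let ${\bf E}$ be the exterior algebra generated by the creation modes of $\psi$ at the base points.
As $a$ and $b$ are both invertible, the Taylor coefficients of $\nabla\psi$, together with those of $\psi$ at the base points, form a basis of the linear forms in $\psi$.
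The filtration therefore gives ${\bf H}={\bf E}\otimes{\bf B}$.
Since $\sigma$ is arbitrary at the base points, the $D_\sigma$ include all partial derivatives on ${\bf E}$.
Their common kernel is ${\bf B}$.
The proof for $\tilde{\bf B}$ is the same, using the second formula in (\ref{Aj}). {\bf Q.E.D.}

\medskip
We must show that ${\cal M}$ respects the screening conditions at the other vertices.
The next proposition describes what happens when a zero of $a$ or $b$ moves by $\kappa$.

\begin{prop}
\label{P3}
Let $\xi\in\Gamma+s$.

{\rm(1)} Suppose that the pair $(a(x),[\xi-x]b(x))$ is admissible, and mark its objects with the index $\xi$.
Then $Q(\xi+\kappa)^{-1}{\bf B}_{\xi+\kappa}\subset{\bf B}_\xi$ and
\[
{\cal M}_\xi\circ Q(\xi+\kappa)^{-1}=-\frac{\tilde Q(\xi)}{a(\xi)}\,{\cal M}_{\xi+\kappa}.
\]

{\rm(2)} Suppose that the pair $([\xi-x]a(x),b(x))$ is admissible, and mark its objects with the index $\xi$.
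Then $Q(\xi+\kappa){\bf B}_{\xi+\kappa}\subset{\bf B}_\xi$ and
\[
{\cal M}_\xi\circ Q(\xi+\kappa)=\frac{b(\xi+\kappa)}{\tilde Q(\xi+\kappa)}\,{\cal M}_{\xi+\kappa}.
\]
\end{prop}
{\it Proof of Proposition \ref{P3}.}
Conjugation by $Q(\xi)$ multiplies $\psi(x)$ by $[x-\xi]$ and $\psi^*(x)$ by $[x-\xi]^{-1}$, where the factors are expanded in $s$.

In case (1), conjugation by $Q(\xi+\kappa)^{-1}$ therefore acts by
\[
\gamma(x)\mapsto[x-\xi-\kappa]\,\gamma(x),\qquad
\beta_{\xi+\kappa}(x)\mapsto[x-\xi]^{-1}\beta_\xi(x).
\]
Conjugation by $\tilde Q(\xi)$ acts with the same factors:
\[
\tilde\gamma_{\xi+\kappa}(x)\mapsto[x-\xi-\kappa]\,\tilde\gamma_\xi(x),\qquad
\tilde\beta(x)\mapsto[x-\xi]^{-1}\tilde\beta(x).
\]
So it is enough to check both assertions on the vector $1$. There they follow from
\[
\beta_\xi(\xi)1=-a(\xi)/Q(\xi+\kappa),\qquad\tilde\beta(\xi)1=\tilde Q(\xi),
\]
since $a(\xi)$ is invertible by admissibility.

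In case (2), conjugation by $Q(\xi+\kappa)$ acts by
\[
\gamma(x)\mapsto[x-\xi-\kappa]^{-1}\gamma(x),\qquad
\beta_{\xi+\kappa}(x)\mapsto[x-\xi-\kappa]\,\beta_\xi(x).
\]
Conjugation by $\tilde Q(\xi+\kappa)^{-1}$ sends $\tilde\gamma_{\xi+\kappa},\tilde\beta$ to $\tilde\gamma_\xi,\tilde\beta$ with the same factors.
On the vector $1$ we have $\gamma(\xi+\kappa)1=Q(\xi+\kappa)$ and $\tilde\gamma_\xi(\xi+\kappa)1=b(\xi+\kappa)/\tilde Q(\xi+\kappa)$. {\bf Q.E.D.}

\medskip
Now fix $k\neq j$ and $y\in\Gamma+s$.
The substitution $Q_k(x)\mapsto[y-x]Q_k(x)$ turns the pair (\ref{ab}) into
\[
a_y(x)=a(x)\prod_{f:k\to j}[y-\kappa+w_f-x],\qquad
b_y(x)=b(x)\prod_{e:j\to k}[y-w_e-x].
\]
Since $w_e+w_f\notin{\bf Z}\kappa$, this pair is admissible, and it remains so when some of its zeros are moved by $\kappa$.
Denote its objects by ${\bf B}_y$ and ${\cal M}_y$.
Let $F\in{\bf B}$.
Writing $F$ as an ${\bf H}'$-combination of monomials in modes, we see that
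\begin{equation}
F^{k,y}\in{\bf B}_y[s^{-1}],\qquad{\cal M}_y(F^{k,y})=({\cal M}F)^{k,y}.
\label{subst}
\end{equation}

We pass from ${\cal M}_y$ to ${\cal M}_{y+\kappa}$ by Proposition \ref{P3}, moving first the zeros of $b_y$ and then those of $a_y$.
Each $e:j\to k$ contributes $-\tilde Q(y-w_e)/a_y(y-w_e)$.
Each $f:k\to j$ contributes $b_{y+\kappa}(y+w_f)/\tilde Q(y+w_f)$.
The constants contained in these factors multiply to
\[
\prod_{e,f}\frac{[\kappa-w_e-w_f]}{[w_e+w_f-\kappa]}=(-1)^{pp'}.
\]
Comparing with (\ref{Ak}) and (\ref{Akt}), we obtain
\begin{equation}
A_k(y){\bf B}_{y+\kappa}\subset{\bf B}_y,\qquad
{\cal M}_y\circ A_k(y)=\tilde A_k(y)\,{\cal M}_{y+\kappa}.
\label{shift}
\end{equation}

By (\ref{subst}) and (\ref{shift}), the sum (\ref{Sigma}) satisfies
\[
\Sigma_k(F)\in{\bf B}_y[s^{-1}],\qquad{\cal M}_y(\Sigma_k(F))=\tilde\Sigma_k({\cal M}F).
\]
By Proposition \ref{P2} (1) and (2), $\Sigma_k(F)$ has no pole at $s=0$ if and only if $\tilde\Sigma_k({\cal M}F)$ has none.
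We may take the range of summation large enough for both $F$ and ${\cal M}F$.
Hence $F$ is screened at $k$ if and only if ${\cal M}F$ is.
Together with Proposition \ref{P2} (3), this shows that ${\cal M}$ maps ${\bf W}({\cal Q})$ isomorphically onto ${\bf W}(\tilde{\cal Q})$.

Finally let ${\cal Q}$ be balanced, and identify $\tilde Q(x)$ with $b(x)/Q(x)$.
Since $a$ and $b$ have the same degree in each $Q_l$, the map ${\cal M}$ preserves degrees, and hence neutrality.
Under this identification (\ref{Aj})--(\ref{Akt}) become
\begin{equation}
\tilde A_j(y)=A_j(y)^{-1},\qquad\tilde A_k(y)=\pm A_k(y)\prod_{e:j\to k}A_j(y-w_e).
\label{refl}
\end{equation}
These satisfy (\ref{contr}) with respect to $\tilde Q$ and the $Q_l$, $l\neq j$.
So the two quivers have the same oscillator algebra.

Every neutral element of ${\bf B}$ is a combination of Laurent coefficients of neutral expressions $f\,\Theta1$.
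Here $f$ is a Laurent monomial in the $Q_l$ with $l\neq j$, and $\Theta$ is a product of fields $\beta,\gamma$, all at variable points.
Let $m$ be the monomial of $f\,\Theta1$ obtained by taking the $b$-term of each $\beta$.
The other monomials are $m$ times products of factors $A_j^{-1}$.
By (\ref{contr}), the contraction of $A_j$ with a neutral monomial agrees with the one produced by $\psi$ and $\psi^*$.
Hence the operator product of $f\,\Theta1$ and $f'\Theta'1$ is
\[
\frac{\langle m,m'\rangle}{\langle m,m'\rangle_\psi}\ :ff'\,\Theta\Theta'1:.
\]
Here $\langle\ ,\ \rangle$ is the bosonic contraction, and $\langle\ ,\ \rangle_\psi$ is the product of the factors $[x-x']^{\pm1}$ between the fermions of $m$ and those of $m'$.

For $f\,\tilde\Theta1$ the $b$-terms give the same monomial $m$.
The factor $\langle m,m'\rangle_\psi$ is also the same, because $\psi$ and $\psi^*$ are exchanged in both arguments.
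So the scalar factors on the two sides agree, and ${\cal M}$, applied with $\Gamma$ enlarged by the insertion points, preserves operator products.
This proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}

We begin with (1).
Describe a quiver by the weights of its loops and the total weights $\pi_{jk}$ of its edges, an edge being a pair of opposite arrows.
Mutation at $j$ replaces $\pi_{jk}$ by $\kappa-\pi_{jk}$ and adds a loop of weight $\pi_{jk}$ at each neighbour $k$.
This loop cancels an old loop of weight $\kappa-\pi_{jk}$, if there is one.

Mutation also joins any two neighbours $k,l$ by an edge of weight $\pi_{jk}+\pi_{jl}$.
The new edge cancels itself if its weight is $\kappa$.
Otherwise it forms with $j$ a triangle whose two oriented cycles have weight $\kappa$.
Mutation at a vertex of such a triangle removes the opposite edge.
By (\ref{refl}), these operations act on the simple roots as odd reflections.
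They give the following lists.

\begin{itemize}
\item For $sl(M|N)$, a diagram is a sequence of signs $\nu_1,\cdots,\nu_{M+N}$. Put $\eta_+=\eta$ and $\eta_-=\kappa-\eta$.
The $i$-th vertex has a loop, of weight $\eta_{\nu_i}$, exactly when $\nu_i=\nu_{i+1}$.
The edge preceding it has weight $\kappa-\eta_{\nu_i}$.
Mutation at this vertex exchanges $\nu_i$ and $\nu_{i+1}$.
\item For $osp$ the same rule holds along the chain.
In type $B$, mutation next to the short vertex adds or removes a second loop there, of weight $\kappa-\eta$.
In type $D$, mutation at the branching vertex creates or removes a triangle with edges $\eta,\eta,2\kappa-2\eta$.
Mutation at either of its end vertices gives a chain whose last vertex has a loop of weight $2\kappa-2\eta$.
For $osp(2|2m)$ exchange $\eta$ and $\kappa-\eta$.
\item For $D(2,1;\alpha)$, mutation at $0$ gives a triangle of odd vertices with edges $\eta,\eta',2\kappa-\eta-\eta'$.
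Mutation at any of its vertices gives a quiver of the initial shape.
\item For $G(3)$, number the vertices along the chain. Successive mutations at $0,1,2$ give the other three diagrams.
The only triangle has edges $\kappa-\eta,3\eta,\kappa-2\eta$.
\item For $F(4)$, successive mutations at $0,1,2$ and then at $0$ or $3$ give the other five diagrams.
The triangles have edges $\kappa-\eta,2\eta,\kappa-\eta$ and $\eta,2\eta,2\kappa-3\eta$.
\end{itemize}
In all these quivers no edge has weight in ${\bf Z}\kappa$, and the vertices without loops are exactly the isotropic simple roots.
So Theorem \ref{T2} applies at each step, and (1) follows.

For (2) and (3) we use the potential
\begin{equation}
\Omega=\sum_{j\neq0}\ \sum_{l\sim j}\pm\,\varepsilon_j^{I_{jl}}x_{jl}x_{lj}-\omega'\omega.
\label{pot}
\end{equation}
The sign is $+$ if $l$ is nearer to $0$ than $j$ is, and $-$ otherwise.
The elements $\omega$ and $\omega'$ are the sums of $x_{0l}x_{l0}$ over the right and the left neighbours of $0$, respectively.
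The first sum follows \cite{GLS}, and the quartic term follows the quivers for $gl(M|N)$ in \cite{LY}.
All terms have weight $\kappa$.
By (\ref{deg}) the quiver satisfies the assumptions of Theorem \ref{T1}.

Let $1_j\in J$ be the idempotent of the vertex $j$. Set $R=1_0J1_0$ and $\Pi=J/J1_0J$.
In $\Pi$ we have $\varepsilon_j^{I_{jl}}x_{jl}=x_{jl}\varepsilon_l^{I_{lj}}$, so all loops act nilpotently on $\Pi1_j/\Pi\varepsilon_j^k$.
This is then a cyclic module over a generalized preprojective algebra of Dynkin type.
Such algebras are finite-dimensional \cite{GLS}. Therefore
\begin{equation}
\dim\Pi1_j/\Pi\varepsilon_j^k<\infty.
\label{fin}
\end{equation}

Let $R_+\subset R$ be spanned by the paths of positive length.
Apart from ${\bf C}1_0$, the quotient $J1_0/JR_+$ is a $\Pi$-module generated by the arrows $x_{l0}$, and $\varepsilon_l^{I_{l0}}x_{l0}=0$ in it.
It is finite-dimensional by (\ref{fin}).
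By induction on the degree (\ref{deg}), $J1_0$ is a finitely generated right $R$-module.

In case (3), take the element $\zeta\in R$ of Proposition \ref{PA} and put $U=J1_0/J\zeta^k$.
That proposition shows that $U$ is finite-dimensional and non-resonant.
The current $T_U$ has the required leading term.

In case (2), Proposition \ref{PA} shows that $J1_0$ is finite-dimensional.
Take $U=J1_0$, with the zero relation at the vertex $0$ in degree $\delta$.
It is non-resonant unless $\delta-\kappa$ is one of the finitely many degrees occurring in $R$.
This gives the leading term $Q_0(\delta)/Q_0(0)$.

Reversal of paths preserves $\Omega$, so $1_0J$ and the ideal $J1_0J$ are finite-dimensional as well.
By (\ref{fin}), $U=J1_j/J\varepsilon_j^k$ is finite-dimensional for even $j$.
The linear function with $\kappa\mapsto1$ and $\eta_j\mapsto0$ is nonnegative on the weights of all arrows and negative on $k\eta_j-\kappa$.
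Hence $U$ is non-resonant, and $T_U$ has the leading term $Q_j(k\eta_j)/Q_j(0)$.
This proves Theorem \ref{T3}.

\section{Concluding remarks}
\label{S5}

We have constructed currents of deformed $W$-algebras from modules over Jacobian algebras, and we have proved that these algebras are invariant under odd reflections.
Apart from the statements about operators, the proofs use only that $[u]$ is odd and entire, has derivative $1$ at the origin, and has no other zero in $\Gamma$.
So Theorem \ref{T1} and the linear isomorphism of Theorem \ref{T2} also hold for rational and elliptic kernels.

Three questions are not settled here.
We have not proved that the currents $T_U$ generate ${\bf W}^0({\cal Q}_{\mathfrak g})$ under operator products.
We expect their limits as $\kappa\to0$ to be $q$-supercharacters of finite-dimensional $U_q(\widehat{\mathfrak g})$-modules, but we have not proved this.
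It also remains to obtain them by fusion of elliptic vertex operators, as proposed for $sl(M|N)$ in \cite{K1}.

\appendix
\section{Closed paths at the odd vertex}
\label{AA}

This Appendix bounds the algebra $R=1_0J1_0$ for the potential (\ref{pot}).

\begin{prop}
\label{PA}
For $sl(M|N)$ and $osp(2|2m)$ the algebra $R$ is finite-dimensional.
In the other cases $R$ is a finitely generated right ${\bf C}[\zeta]$-module, for an element $\zeta$ of the weight $\delta$ given in Theorem \ref{T3}.
In those cases $R$ has no nonzero element of weight $k\delta-\kappa$ for any integer $k$.
\end{prop}
{\it Proof of Proposition \ref{PA}.}
For adjacent even vertices we have $\varepsilon_j^{I_{jl}}x_{jl}=x_{jl}\varepsilon_l^{I_{lj}}$.
For a right neighbour $l$ of $0$ we have
\[
\varepsilon_l^{I_{l0}}x_{l0}=x_{l0}\,\omega',\qquad x_{0l}\,\varepsilon_l^{I_{l0}}=\omega'x_{0l}.
\]
For the left neighbour the same holds with $\omega$ in place of $\omega'$.
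At an even vertex $j$ with all $I_{jl}=1$, the $2$-cycle directed toward $0$ equals the sum of the $2$-cycles directed away from $0$.

These relations show that a closed path at $0$ through the left part is a multiple of $\omega'$ by a polynomial in $\omega$ and $\omega'$.
They also show that $\omega'$ is nilpotent and central in $R$.
For the finiteness statements we may therefore divide by $\omega'$, which amounts to deleting the left part.

For a vertex $p$, let $u$ be the shortest path from $0$ to $p$ and $v$ the reverse path.
Let $\varepsilon$ be the loop at $p$, let $\omega_p$ be the $2$-cycle at $p$ directed toward $0$, and let $y,y'$ be the $2$-cycles directed away from $0$.
For each choice of $p$ below, the relations above give
\[
\omega_pu=u\omega,\qquad R={\bf C}[\omega]+v{\cal A}u,
\]
where ${\cal A}$ is generated by $\varepsilon,\omega_p,y,y'$. Also $vu$ is a power of $\omega$.

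\smallskip\noindent
$\bullet$ Right part $A_{N-1}$. Here $R={\bf C}[\omega]$ and $\omega$ is nilpotent.

\smallskip\noindent
$\bullet$ Right part $C_m$. Take $p$ next to the long vertex.
Then $\omega_p=\varepsilon y+y\varepsilon$, $y^2=0$, $\varepsilon u=0$ and $v\varepsilon=0$.
Hence $\varepsilon yu=u\omega$ and $R={\bf C}[\omega]+vyu\,{\bf C}[\omega]$.
Since $vu\omega=v\varepsilon yu=0$, the element $\omega$ is nilpotent.

\smallskip\noindent
$\bullet$ Right part $B_m$, for $osp$. Take for $p$ the short vertex.
Then $\varepsilon\omega_p=-\omega_p\varepsilon$ and $\varepsilon^2u=0$.
Hence $R={\bf C}[\omega]+v\varepsilon u\,{\bf C}[\omega]$. We take $\zeta=\omega$.

\smallskip\noindent
$\bullet$ Right part $D_m$. Take for $p$ the branching vertex, with $p=0$ and $\omega_0=\omega$ if $m=2$.
Paths from $0$ containing a loop vanish, and $\omega_p=y+y'$ with $y^2=y'^2=0$.
Since $\omega_py=\omega_p^2-y\omega_p$, we get $R={\bf C}[\omega]+vyu\,{\bf C}[\omega]$.
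We take $\zeta=\omega$ for $osp$. For $D(2,1;\alpha)$ we take the homogeneous element $\zeta=\omega^2=yy'+y'y$.

\smallskip
In the last two cases, consider the linear function which equals $1$ on $\kappa,\eta,\eta'$.
It is nonnegative on the weights of all arrows, including those of the left part, and it equals $-1$ on $k\delta-\kappa$.
This proves the statement on weights.

\smallskip\noindent
$\bullet$ $F(4)$ and $G(3)$. Take for $p$ the neighbour of $0$, and set $\zeta=vyu$.
Then $\omega=vu$, $\varepsilon u=0$ and $v\varepsilon=0$. The remaining relations at $p$ include
\[
\begin{array}{lll}
F(4):&uv=\varepsilon y+y\varepsilon,&y^3=0,\\
G(3):&uv=\varepsilon^2y+\varepsilon y\varepsilon+y\varepsilon^2,&y^2=0.
\end{array}
\]
Applying them to $u$ and to $yu$ gives
\[
\begin{array}{lll}
F(4):&\varepsilon yu=u\omega,&\varepsilon y^2u=u\zeta-yu\omega,\\
G(3):&\varepsilon^2yu=u\omega,&\varepsilon y\varepsilon yu=u\zeta-yu\omega.
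\end{array}
\]
Multiplying by $v$ on the left, we get $\omega^2=0$ and $\omega\zeta=\zeta\omega$.
The same formulae show that ${\cal A}u$ is generated as a right ${\bf C}[\omega,\zeta]$-module by $u,yu,y^2u$ for $F(4)$, and by $u,yu,\varepsilon yu,y\varepsilon yu$ for $G(3)$.
Hence $R$ is generated as a right ${\bf C}[\zeta]$-module by $1,\omega,\theta,\theta\omega$, where $\theta=vy^2u$ for $F(4)$ and $\theta=vy\varepsilon yu$ for $G(3)$.
The weights of these generators are
\[
\begin{array}{ll}
F(4):&0,\quad\kappa-\eta,\quad3\kappa-5\eta,\quad4\kappa-6\eta,\\
G(3):&0,\quad\kappa-\eta,\quad3\kappa-6\eta,\quad4\kappa-7\eta.
\end{array}
\]
None of them is congruent to $-\kappa$ modulo ${\bf Z}\delta$. {\bf Q.E.D.}

\end{document}
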